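# A trace formula without derivatives, and the dimension of attractors of parabolic variational inequalities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Constantin–Foias–Temam bound for the fractal dimension of an attractor needs no differentiability of the flow. It follows from the energy inequality for the difference of two solutions. Hence adding an arbitrary monotone term, such as a convex constraint, does not worsen the bound. This proves a conjecture of Segatti and Zelik on reaction–diffusion systems with obstacles, and closes a gap left open by Pražák, Priyasad and Zelina. It determines the attractor dimension of the double obstacle Cahn–Hilliard equation up to an asymptotic factor 1.66 in three dimensions. It also gives Navier–Stokes-type bounds for Bingham and Smagorinsky fluids.

## 1. Introduction

### 1.1 Previous results

The sharp method for bounding the dimension of an attractor is volume contraction, due to Douady–Oesterlé [10] and Constantin–Foias–Temam [9]; see also [7, 22]. It requires the solution map to be uniformly quasi-differentiable. This fails for obstacle problems, where much less is known.

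* **Systems with obstacles.** For $u_t-\Delta u+\partial I_K(u)\ni Lu$, Segatti and Zelik [20] constructed finite-dimensional global and exponential attractors when $K\subset\mathbb R^N$ is smooth or a simplex. They conjectured the same for every compact convex $K$. Their proof uses the maximum principle and an $L^1$ estimate for differences of Lagrange multipliers. Smooth supercritical monotone systems are treated, under extra assumptions, in [15].
* **Scalar inclusions.** For $u_t-\Delta u+\sigma(u)\ni f(u)$ in dimension $d$, with $\sigma$ maximal monotone and $f'\le L$, Pražák, Priyasad and Zelina [19] obtained in 2026 the bound $cL^d\log^2L$. The sharp order for smooth equations is $L^{d/2}$, and they left the gap open. (We quote the original form of that preprint and have not checked the bound in its revision.)
* **Cahn–Hilliard.** Miranville and Zelik [17] proved finite-dimensionality for a fixed logarithmic potential. For the double obstacle problem [3, 14] we know of no earlier proof.
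* **Non-Newtonian fluids.** Attractors of planar Bingham flows and their dimension are studied in [21, 4]. For the three-dimensional Ladyzhenskaya model, explicit bounds come from the method of trajectories [6, 18]. Volume contraction has been available there only after regularizing the equation; see the discussion in [18].

### 1.2 Main theorems

Let $H$ be a real separable Hilbert space. Write $\mathcal N(K,r)$ for the least number of closed balls of radius $r$ covering $K$, and
$$\dim K=\limsup_{r\to0}\frac{\log\mathcal N(K,r)}{\log(1/r)}.$$

Let $a_t$ be quadratic forms on a subspace $V\subset H$. Our only structural hypothesis is that the difference $w$ of any two trajectories satisfies
$$\tfrac12\tfrac{d}{dt}\|w\|^2+a_t(w)\le0. \tag{1}$$
This means that $w(t)\in V$ for a.e. $t$, that $a_t(w(t))$ is integrable on bounded intervals, and that (1) holds in distributions.

**Theorem 1.** *Let $\mathcal U\subset C([0,T];H)$ be a family of curves whose differences satisfy (1). Let $\kappa\in\mathbb R$ and $0\le b\in L^1(0,T)$. Assume that for a.e. $t$,*
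$$\sum_k\big(\kappa-a_t(e_k)\big)\le b(t)\quad\text{for every finite $H$-orthonormal family }(e_k)\subset V. \tag{2}$$
*Let $B\ge\int_0^Tb$ and $R>0$, and suppose $\operatorname{diam}\mathcal U(0)\le R$. Then $\mathcal U(T)$ is covered by at most $7e^B$ balls, centred in $\mathcal U(T)$, of radius*
$$r=Re^{-\kappa T}\sqrt{8(B+3)}.$$

Call $a$ a *compact form* if it is densely defined, closed and bounded below, and its domain $V$ embeds compactly in $H$. Let $\mu_1\le\mu_2\le\dots\to\infty$ be its eigenvalues, and put
$$\beta(\kappa)=\sum_j(\kappa-\mu_j)_+ .$$
By the Ky Fan principle, (2) holds for $a_t=a$ with $b=\beta(\kappa)$.

**Theorem 2.** *Let $S(t)$ be a semigroup on a closed set $X\subset H$, with continuous trajectories and a bounded, positively invariant absorbing set $X_0$. Suppose differences of trajectories satisfy (1) with a fixed compact form $a$.*

*(a) There is a global attractor $\mathcal A$, and*
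$$\dim\mathcal A\le\inf_{\kappa>0}\frac{\beta(\kappa)}{\kappa}. \tag{3}$$

*(b) Suppose the trajectories starting in $X_0$ are $\Lambda$-Lipschitz on $[1,\infty)$. Then for each $\kappa>0$ there is a compact positively invariant set $\mathcal M\supset\mathcal A$ (an exponential attractor) with*
$$\dim\mathcal M\le1+\frac{\beta(\kappa)}\kappa,\qquad \operatorname{dist}(S(t)X_0,\mathcal M)\le C\sqrt t\,e^{-\kappa t}\quad(t\ge1).$$

Any bounded absorbing set contains a positively invariant one. If $k\ge0$ is the largest integer with $\mu_1+\dots+\mu_k\le0$, the choice $\kappa=\mu_{k+1}$ in (3) gives
$$\dim\mathcal A\le k+\frac{|\mu_1+\dots+\mu_k|}{\mu_{k+1}}.$$
This is the Kaplan–Yorke number, exactly what the classical trace method gives for a smooth flow. The applications are Theorems 5, 6 and 8 and Corollary 7.

### 1.3 The idea

Colli, Gilardi and Sprekels [8] obtain first-order optimality conditions for an obstacle problem whose solution map is not differentiable. They use the deep quench approximation by logarithmic potentials. Their adjoint energy estimate survives the limit because the singular term enters it only through its sign.

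Our approach to volume contraction has a similar feature. Jacobians do not survive the limit, so we need a substitute for volume that is stable under limits and sees the singular term only through its sign. The substitute is the information carried by finitely many solutions observed in Gaussian noise.

The derivative formula for this quantity is a form of the identity of Guo, Shamai and Verdú [13]. Its monotonicity under contractions, and the divergence computation below, appear in Aishwarya and Li [1]. The new step is to note that the derivative is a trace against an operator $0\le G\le1$, and to turn this into a covering estimate.

## 2. Proof of Theorem 1

Let $x_1,\dots,x_n$ be points of a finite-dimensional Euclidean space with standard Gaussian density $\phi$. Put $D_{ij}=|x_i-x_j|^2$. Let $\iota$ be uniform on $\{1,\dots,n\}$, let $Z$ be an independent standard Gaussian vector, and let $Y=x_\iota+Z$. The density of $Y$ and the conditional law of $\iota$ given $Y=y$ are
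$$p(y)=\frac1n\sum_i\phi(y-x_i),\qquad \pi_i(y)=\frac{\phi(y-x_i)}{np(y)}.$$
Define
$$I=-\int p\log p+\int\phi\log\phi,\qquad m_{ij}=\mathbb E\,\pi_i(Y)\pi_j(Y)\ge0.$$
With $\xi_{ij}=\langle Z,x_j-x_i\rangle-\frac12D_{ij}$, these become
$$I=-\frac1n\sum_i\mathbb E\log\Big(\frac1n\sum_je^{\xi_{ij}}\Big),\qquad m_{ij}=\frac1n\,\mathbb E\,\frac{e^{\xi_{ij}}}{\sum_ke^{\xi_{ik}}}. \tag{4}$$

For fixed $i$, the Gaussian vector $(\xi_{ij})_j$ has means $-D_{ij}/2$ and covariances $(D_{ij}+D_{ik}-D_{jk})/2$. So $I$ and $m_{ij}$ depend only on $D$, and not on the ambient dimension. Moreover $m_{ij}$ is continuous in $D$, being the expectation of a bounded continuous function of this vector.

**Lemma 3.**

*(i) $I(D)\le\frac12\max D_{ij}$.*

*(ii) If $D_{ij}\ge8\log n$ for all $i\ne j$, then $I(D)\ge\log(n/4)$.*

*(iii) For every vector $e$, $\ \sum_{i<j}m_{ij}\langle x_i-x_j,e\rangle^2\le|e|^2$.*

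*(iv) The squared-distance matrices form a convex set. For any two of them,*
$$I(D')-I(D)=\frac12\sum_{i<j}(D'_{ij}-D_{ij})\int_0^1m_{ij}\big((1-\theta)D+\theta D'\big)\,d\theta.$$

*Proof.* (i) Use $\log(\frac1n\sum_je^{\xi_{ij}})\ge\frac1n\sum_j\xi_{ij}$ in (4).

(ii) We have $\mathbb Ee^{\xi_{ij}/2}=e^{-D_{ij}/8}$. By Jensen's inequality,
$$\mathbb E\log\sum_je^{\xi_{ij}}\le2\,\mathbb E\log\sum_je^{\xi_{ij}/2}\le2\log\sum_je^{-D_{ij}/8}\le2\log2.$$
Insert this in (4).

(iii) The left side equals $\mathbb E\operatorname{Var}(\langle x_\iota,e\rangle\mid Y)$. The conditional mean minimizes the mean square error, so this is at most $\mathbb E\langle x_\iota-Y,e\rangle^2=|e|^2$.

(iv) First let the points move smoothly with a parameter $s$. Then $\partial_sp=-\operatorname{div}(pv)$, where $v=\sum_i\pi_i\dot x_i$. Since $\nabla\pi_i=\pi_i(x_i-\sum_j\pi_jx_j)$,
$$\operatorname{div}v=\sum_{i,j}\pi_i\pi_j\langle\dot x_i,x_i-x_j\rangle=\frac12\sum_{i<j}\pi_i\pi_j\dot D_{ij}.$$
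Both $v$ and $\nabla v$ are bounded, and $p$ is a finite Gaussian mixture. We may therefore differentiate under the integral and integrate by parts twice:
$$\frac{dI}{ds}=\int\operatorname{div}(pv)\log p=\int p\operatorname{div}v=\frac12\sum_{i<j}m_{ij}\dot D_{ij}.$$
Now let $(x_i)$ and $(x_i')$ realize $D$ and $D'$. The points $(x_i\cos s,\ x'_i\sin s)$ of the product space realize $(1-\theta)D+\theta D'$ with $\theta=\sin^2s$. Integrating over $0\le s\le\pi/2$ proves (iv). ∎

*Proof of Theorem 1.* Suppose there is no such cover. Put $n=\lfloor7e^B\rfloor+1\le8e^B$. Choosing points one at a time, we find $u_1,\dots,u_n\in\mathcal U$ with $\|u_i(T)-u_j(T)\|>r$ for $i\neq j$. Set
$$w_{ij}(t)=R^{-1}e^{\kappa t}\big(u_i(t)-u_j(t)\big),\qquad D_{ij}(t)=\|w_{ij}(t)\|^2,\qquad Q_t(v)=\kappa\|v\|^2-a_t(v).$$
Any $n$ points of $H$ lie in a finite-dimensional subspace, so Lemma 3 applies to $D(t)$.

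By (1) and continuity, for all $s<t$,
$$D_{ij}(t)-D_{ij}(s)\le2\int_s^tQ_\tau(w_{ij}(\tau))\,d\tau.$$
Apply Lemma 3(iv) on each interval of a partition of $[0,T]$. The averaged weights are nonnegative, so we may insert the last inequality. As the mesh tends to zero, these weights converge uniformly to $m_{ij}(D(t))$. Hence
$$I(D(T))-I(D(0))\le\int_0^T\sum_{i<j}m_{ij}(D(t))\,Q_t(w_{ij}(t))\,dt. \tag{5}$$

Fix a time $t$ at which (2) holds and all $w_{ij}(t)$ lie in $V$. Let $E\subset V$ be their span, and define on $E$
$$G=\sum_{i<j}m_{ij}\,w_{ij}\otimes w_{ij}.$$
Lemma 3(iii) gives $0\le G\le1$. Choose an orthonormal basis $(e_k)$ of $E$ that diagonalizes $Q_t|_E$. The integrand in (5) is
$$\sum_kQ_t(e_k)\langle Ge_k,e_k\rangle\le\sum_{k:\,Q_t(e_k)>0}Q_t(e_k)\le b(t).$$
Together with Lemma 3(i), this gives $I(D(T))\le B+\frac12$.

On the other hand, $D_{ij}(T)>8(B+3)\ge8\log n$ for $i\ne j$. By Lemma 3(ii),
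$$I(D(T))\ge\log(n/4)>B+\log(7/4)>B+\tfrac12.$$
This is a contradiction. ∎

## 3. Attractors and monotone operators

*Proof of Theorem 2.* Fix $\kappa>0$. Let $\beta=\beta(\kappa)$, $R=1+\operatorname{diam}X_0$ and $\omega=\max(0,-\mu_1)$. By (1), $S(t)$ is Lipschitz with constant $e^{\omega t}$. By Theorem 1,
$$\mathcal N(S(t)X_0,r_t)\le7e^{\beta t},\qquad r_t=Re^{-\kappa t}\sqrt{8(\beta t+3)}, \tag{6}$$
with centres in $S(t)X_0$.

(a) The sets $S(t)X_0$ decrease and $r_t\to0$. So every sequence $S(t_k)x_k$ with $x_k\in X_0$ and $t_k\to\infty$ is totally bounded. Thus the semigroup is asymptotically compact, and it has a global attractor $\mathcal A$ [22, Ch. I]. Since $\mathcal A\subset S(t)X_0$ for all $t$, (6) gives $\dim\mathcal A\le\beta/\kappa$.

(b) We follow the usual construction [11, 12]. For each integer $n\ge1$ choose $E_n\subset X_0$ such that
$$\#E_n\le7e^{\beta n},\qquad S(n)E_n\text{ is a $c_0r_n$-net of }S(n)X_0. \tag{7}$$
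By (6) this is possible with $c_0=1$; we allow any fixed $c_0$ for later use. Put
$$\mathcal M=\mathcal A\cup\{S(t)x:\ n\ge1,\ x\in E_n,\ t\ge n\}. \tag{8}$$

This set is positively invariant. It is compact, because its points with bounded $t$ lie on finitely many compact arcs, while points with $t\to\infty$ approach $\mathcal A$. For $n\le t\le n+1$ we have $\operatorname{dist}(S(t)X_0,\mathcal M)\le e^\omega c_0r_n$.

Finally, for each integer $k$, the set $\mathcal M$ lies in the union of $S(k)X_0$ and at most $7ke^{\beta k}$ arcs of length at most $\Lambda k$. Hence $\mathcal N(\mathcal M,r_k)\le Ck^2e^{\beta k}/r_k$, which gives $\dim\mathcal M\le1+\beta/\kappa$. ∎

The next lemma verifies the hypotheses for evolution inclusions. Forms are extended by $+\infty$ outside their domains.

**Lemma 4.** *(i) Let $a$ be a compact form. Let $\mathcal T$ be a multivalued operator with $D(\mathcal T)\subset V$, such that $\mathcal T+\omega$ is maximal monotone for some $\omega$, and*
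$$\langle\xi_1-\xi_2,u_1-u_2\rangle\ge a(u_1-u_2)\qquad(\xi_i\in\mathcal Tu_i).$$
*Then $u'+\mathcal Tu\ni0$ generates a semigroup on $\overline{D(\mathcal T)}$ satisfying (1).*

*(ii) Let $a_0\ge0$ be a compact form. Let $J$ be proper, convex, lower semicontinuous and minimal at $0$, and let $F:H\to H$ be $L$-Lipschitz. Put $\Phi=\frac12a_0+J$. Then (i) applies to $\mathcal T=\partial\Phi-F$ with $a=a_0-L\|\cdot\|^2$. Trajectories bounded by $R_0$ are Lipschitz on $[1,\infty)$, with a constant depending only on $R_0$, $L$ and $\|F(0)\|$.*

*Proof.* (i) Data in $D(\mathcal T)$ give locally Lipschitz strong solutions, and all other trajectories are locally uniform limits of these [5, Thm. 3.17]. Strong solutions satisfy (1). Its integrated form passes to the limit by lower semicontinuity of $a$ and Fatou's lemma.

(ii) The operator $\partial\Phi+(L-F)$ is a monotone Lipschitz perturbation of a maximal monotone operator, so it is maximal monotone. For $u,z\in D(\Phi)$ and $0<s<1$,
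$$\Phi(u+s(z-u))\le(1-s)\Phi(u)+s\Phi(z)-\tfrac12s(1-s)a_0(z-u).$$
Letting $s\to0$ gives
$$\Phi(z)\ge\Phi(u)+\langle\xi,z-u\rangle+\tfrac12a_0(z-u)\qquad(\xi\in\partial\Phi(u)). \tag{9}$$
Adding two such inequalities proves the hypothesis of (i).

Brezis' smoothing theorem [5, Thm. 3.6] bounds $\int_0^1t\|u'\|^2dt$ in terms of $\sup_t\|F(u(t))\|$ and the distance from $u(0)$ to the minimizers of $\Phi$. So $\|u'(s)\|\le C$ at some $s\in(\frac12,1)$. Since
$$\|u(t+h)-u(t)\|\le e^{L(t-s)}\|u(s+h)-u(s)\|,$$
we get $\|u'\|\le Ce^{2L}$ a.e. on $[1,2]$. Translation in time finishes the proof. ∎

In particular, (3) does not depend on $J$, which may be the indicator function of any closed convex set containing $0$.

## 4. Reaction–diffusion systems

Let $\Omega\subset\mathbb R^d$ be any bounded open set. Put $c_\Omega=(2\pi)^{-d}v_d|\Omega|$, where $v_d$ is the volume of the unit ball. For $u:\Omega\to\mathbb R^N$, $L>0$ and $g\in H=L^2(\Omega)^N$, consider
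$$u_t-\mathsf M\Delta u+\Gamma(u)\ni Lu+g,\qquad u|_{\partial\Omega}=0. \tag{10}$$
Let $\nu>0$ and assume one of the following.

* **(A)** $\mathsf M=\nu\,\mathrm{Id}$, and $\Gamma$ is a maximal monotone graph on $\mathbb R^N$ with $0\in\Gamma(0)$ and $\xi\cdot z\ge L|z|^2-C(1+|z|)$ for $\xi\in\Gamma(z)$.
* **(B)** $\mathsf M\ge\nu\,\mathrm{Id}$ is a symmetric matrix, and $\Gamma=\partial I_K$ for a compact convex set $K\ni0$. Here (10) is read as a variational inequality.

**Theorem 5.** *Problem (10) has a global attractor, and*
$$\dim\mathcal A\le\Big(1+\frac2d\Big)^{d/2}N\,c_\Omega\Big(\frac L\nu\Big)^{d/2}. \tag{11}$$
*In case (B) it also has an exponential attractor. If moreover $\mathsf M=\nu\,\mathrm{Id}$, $g=0$ and $0\in\operatorname{int}K$, then*
$$\dim\mathcal A\ge(1-o(1))\,Nc_\Omega(L/\nu)^{d/2}\qquad(L/\nu\to\infty).$$

Thus (11) is asymptotically sharp up to a factor smaller than $e$.

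*Proof.* In case (A), the resolvents of $\Gamma$ are $1$-Lipschitz and fix $0$, so they do not increase the Dirichlet integral. Hence $-\nu\Delta+\Gamma$ is maximal monotone [5, Prop. 2.17], and Lemma 4(i) applies. Testing with $u$ gives
$$\tfrac12\tfrac d{dt}\|u\|^2+\nu\|\nabla u\|^2\le C(1+\|u\|),$$
so there is a bounded absorbing set. In case (B), Lemma 4(ii) applies and the phase space is bounded.

In both cases (1) holds with $a(w)=\nu\|\nabla w\|^2-L\|w\|^2$. The Berezin–Li–Yau inequality [2] for the Dirichlet eigenvalues states that
$$\sum_j(s-\lambda_j)_+\le\frac2{d+2}c_\Omega s^{1+d/2}.$$
Therefore
$$\beta(\kappa)\le\frac{2N}{d+2}\,c_\Omega\,\nu^{-d/2}(L+\kappa)^{1+d/2}.$$
Theorem 2 with $\kappa=2L/d$ gives (11), and in case (B) the exponential attractor.

For the lower bound, let $\psi_j$ be the Dirichlet eigenfunctions, which are bounded. For small $c_j\in\mathbb R^N$, the function
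$$u(t)=\sum_{\nu\lambda_j\le L}c_je^{(L-\nu\lambda_j)t}\psi_j,\qquad t\le0,$$
takes values in $\operatorname{int}K$. It is a bounded backward solution, so $u(0)\in\mathcal A$. Thus $\mathcal A$ contains a ball of dimension $N\#\{j:\nu\lambda_j\le L\}$. Weyl's law concludes the proof. ∎

Case (B) proves the conjecture of [20]. That paper uses the $L^\infty$ metric, with $\Omega$ smooth, $\mathsf M=\mathrm{Id}$ and $g=0$. It shows for every $K$ that $S(1)X$ is bounded in $C^1$ [20, §2]. On this set the $L^2$ and $L^\infty$ metrics are Hölder equivalent, so our exponential attractor is also one in their sense.

Case (A) contains the equation of [19] as described in §1.1, where $f$ is bounded and $\sigma$ is coercive. Take $\Gamma(z)=\sigma(z)+Lz-f(z)+g$, with the constant $g$ chosen so that $0\in\Gamma(0)$. So the correct order there is $L^{d/2}$.

## 5. Cahn–Hilliard and the deep quench limit

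Let $\Omega\subset\mathbb R^d$ be smooth, bounded and connected. As in [8], let
$$h(s)=(1+s)\log(1+s)+(1-s)\log(1-s),$$
so that $0\le h\le2\log2$ on $[-1,1]$. For $\alpha\in[0,1]$ put $j_\alpha=\alpha h$ on $[-1,1]$ and $j_\alpha=+\infty$ elsewhere. Consider
$$u_t=\Delta\mu,\qquad\mu\in-\varepsilon^2\Delta u+\partial j_\alpha(u)-u,\qquad\partial_nu=\partial_n\mu=0, \tag{12}$$
with prescribed mean $\bar u\in(-1,1)$. The case $\alpha=0$ is the double obstacle problem.

We use the standard gradient flow formulation (cf. [14]). Let $H$ be the mean-zero part of $H^1(\Omega)^*$, with norm $\|\nabla(-\Delta_N)^{-1}v\|_{L^2}$. On mean-zero $H^1$ functions define
$$a(v)=\varepsilon^2\|\nabla v\|_{L^2}^2-\|v\|_{L^2}^2 .$$
This is a compact form in $H$. Its eigenvalues are $\varepsilon^2\lambda_k^2-\lambda_k$, where $\lambda_k$ are the positive Neumann eigenvalues. They are at least $-\omega$, with $\omega=1/(4\varepsilon^2)$.

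For $v=u-\bar u$, equation (12) reads
$$v'+\partial\Phi_\alpha(v)\ni\omega v,\qquad\Phi_\alpha(v)=\tfrac12\big(a(v)+\omega\|v\|_H^2\big)+\int_\Omega j_\alpha(\bar u+v).$$
For every $\alpha$, the phase space is the same bounded set $X=\{v:\int v=0,\ |\bar u+v|\le1\}$. Denote the semigroup by $S_\alpha$.

**Theorem 6.** *(a) For every $\alpha\in[0,1]$ there is a global attractor $\mathcal A_\alpha$. Its dimension in $H$ is at most the finite number (3), which does not depend on $\alpha$ or $\bar u$. As $\varepsilon\to0$,*
$$(1-o(1))\,c_\Omega\varepsilon^{-d}\le\dim\mathcal A_0\le\sup_\alpha\dim\mathcal A_\alpha\le\Big(\Big(\frac{d+4}{d+2}\Big)^{d/2}+o(1)\Big)c_\Omega\varepsilon^{-d}.$$

*(b) Fix $\varepsilon>0$ and $0<\eta<\frac12$. There are exponential attractors $\mathcal M_\alpha$, with dimension bounds and attraction rates independent of $\alpha$, whose Hausdorff distance in $H$ satisfies*
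$$d_{\rm Haus}(\mathcal M_\alpha,\mathcal M_0)\le C\alpha^\eta.$$

For $d=3$, the ratio of the two constants in (a) is $(7/5)^{3/2}<1.66$.

*Proof.* (a) The functional $\int j_\alpha(\bar u+v)$ is convex, and it is minimal at $v=0$ by Jensen's inequality. Its sublevel sets are weakly compact in $L^2$, hence closed in $H$. So Lemma 4(ii) and Theorem 2 apply.

Put $s=\frac{d+4}{d+2}$, $x_k=\varepsilon^2\lambda_k$ and $\kappa=\varepsilon^{-2}(s^2-s)$. Then
$$\frac{\beta(\kappa)}\kappa=\#\{k:x_k<s\}+\frac1{s^2-s}\sum_{x_k<s}(x_k-x_k^2).$$
By Weyl's law, the first term is $(s^{d/2}+o(1))c_\Omega\varepsilon^{-d}$. The second is $o(\varepsilon^{-d})$, because $\int_0^s(x-x^2)x^{d/2-1}dx=0$.

For $\alpha=0$, small combinations of the Neumann eigenfunctions with $x_k\le1$ generate bounded backward solutions of the linear equation that never touch $\pm1$. As in Theorem 5, this gives $\dim\mathcal A_0\ge\#\{k:x_k\le1\}$.

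(b) Let $w(t)=S_\alpha(t)x-S_0(t)x$. On their common domain, $0\le\Phi_\alpha-\Phi_0\le2\alpha|\Omega|\log2$. Adding (9) for $\Phi_\alpha$ and for $\Phi_0$ gives
$$\tfrac12\tfrac d{dt}\|w\|_H^2\le\omega\|w\|_H^2+2\alpha|\Omega|\log2 .$$
Hence, uniformly in $x\in X$,
$$\|S_\alpha(t)x-S_0(t)x\|_H\le C_1\sqrt\alpha\,e^{\omega t}. \tag{13}$$

Choose $\kappa$ with $\kappa/(2\kappa+2\omega)>\eta$. Choose sets $E_n^0$ satisfying (7) for $S_0$, with $X_0=X$ and $c_0=1$. For $\alpha>0$, let $n_\alpha\ge0$ be the largest integer $n$ with $\sqrt\alpha\,e^{\omega n}\le e^{-\kappa n}$.

For $n\le n_\alpha$, (13) shows that $E_n^0$ also satisfies (7) for $S_\alpha$, with $c_0=1+2C_1$. Take $E_n^\alpha=E^0_n$ for these $n$, and take $E_n^\alpha$ from (6) for larger $n$. Define $\mathcal M_\alpha$ by (8). The bounds of Theorem 2(b) are then independent of $\alpha$.

If $n_\alpha=0$, then $\alpha$ is bounded below and the distance estimate is trivial. Otherwise, consider the points $S_\alpha(t)x$ with $x\in E_n^0$ and $n\le t\le n_\alpha$. By (13), each is within $C_1e^{-\kappa n_\alpha}$ of $S_0(t)x\in\mathcal M_0$. Every other point of $\mathcal M_\alpha$ lies in $S_\alpha(n_\alpha)X$, so it is within $c_0r_{n_\alpha}$ of one of these points. The same argument applies with $S_\alpha$ and $S_0$ exchanged. Therefore
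$$d_{\rm Haus}(\mathcal M_\alpha,\mathcal M_0)\le Cr_{n_\alpha}\le C(1+|\log\alpha|)^{1/2}\alpha^{\kappa/(2\kappa+2\omega)}\le C\alpha^\eta.\qquad∎$$

The method also covers the system of [8] with constant latent heat. No maximum principle or Sobolev embedding is needed.

**Corollary 7.** *Let $A>0$ and $B\ge0$ be self-adjoint operators on $L^2(\Omega)$ with compact resolvents. Let $\rho,\sigma>0$, $\ell\in\mathbb R$, $f\in L^2(\Omega)$, and let $F_2'$ be Lipschitz. Then the system*
$$\theta_t+\ell\varphi_t+A^{2\rho}\theta=f,\qquad\varphi_t+B^{2\sigma}\varphi+\partial j_\alpha(\varphi)+F_2'(\varphi)\ni\ell\theta,$$
*read as a variational inequality, has global and exponential attractors in $D(A^\rho)^*\times L^2(\Omega)$. Their dimensions are bounded uniformly in $\alpha\in[0,1]$.*

*Proof.* Use the variables $(e,\varphi)$, where $e=\theta+\ell\varphi$, and the squared norm $\|A^{-\rho}e\|^2+\|\varphi\|^2$. The system has the form of Lemma 4(ii), with
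$$a_0=\|e-\ell\varphi\|^2+\|B^\sigma\varphi\|^2,\qquad J=\int_\Omega j_\alpha(\varphi),\qquad F=(f,-F_2'(\varphi)).$$
The form $a_0$ is compact, with domain $L^2\times D(B^\sigma)$. Since $|\varphi|\le1$, the first equation gives
$$\tfrac12\tfrac d{dt}\|A^{-\rho}e\|^2+\|e\|^2\le C\|e\|.$$
So there is a bounded absorbing set, and Theorem 2 applies. ∎

## 6. Fluids with a nonsmooth stress

Let $d\in\{2,3\}$, let $\Omega\subset\mathbb R^d$ be a bounded domain, and let $f\in L^2(\Omega)^d$. Put $q=1+d/2$ and $\mathsf Eu=\frac12(\nabla u+\nabla u^T)$. Consider
$$u_t+(u\cdot\nabla)u-\nu\Delta u-\operatorname{div}\Sigma+\nabla P=f,\qquad\operatorname{div}u=0,\qquad\Sigma\in\partial\Psi(\mathsf Eu), \tag{14}$$
with $\nu>0$ and $u|_{\partial\Omega}=0$. We assume that $\Psi\ge0$ is convex, $\Psi(0)=0$, and for some $r\ge q$ and $c,C>0$,
$$c|E|^r-C\le|E|^2+\Psi(E)\le C(1+|E|^r).$$
This includes planar Bingham fluids, where $\Psi=\tau_*|E|$. It also includes the three-dimensional Ladyzhenskaya model $\Psi=\nu_1|E|^r$ with $r\ge5/2$. The case $r=3$ is the Smagorinsky model.

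Let $H$ and $V_r$ be the closures of the solenoidal test fields in $L^2$ and $W^{1,r}$. A complete weak solution is a function
$$u\in C(\mathbb R;H)\cap L^r_{\rm loc}(\mathbb R;V_r),\qquad u'\in L^{r'}_{\rm loc}(\mathbb R;V_r^*),$$
satisfying (14) in $V_r^*$. Let $\mathcal K$ be the set of those that are bounded in $H$, and put $\mathcal A=\{u(0):u\in\mathcal K\}$. This is the usual description of the global attractor. Define the mean strain rate
$$\gamma=\limsup_{T\to\infty}\gamma_T,\qquad\gamma_T=\sup_{u\in\mathcal K}\Big(\frac1{T|\Omega|}\int_0^T\!\!\int_\Omega|\mathsf Eu|^q\Big)^{1/q}.$$

**Theorem 8.** *With $c_d$ depending only on $d$,*
$$\dim\mathcal A\le c_d\,|\Omega|\,(\gamma/\nu)^{d/2}. \tag{15}$$
*In particular, with an absolute constant $c$:*

* *if $d=2$, then $\dim\mathcal A\le c\,|\Omega|\,\|f\|/\nu^2$, independently of $\Psi$;*
* *if $d=3$ and $\Psi(E)\ge\nu_1|E|^r$, then*
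$$\dim\mathcal A\le c\,|\Omega|\,\nu^{-3/2}\Big(\frac{\|f\|}{\nu_1|\Omega|^{1/6}}\Big)^{\frac3{2(r-1)}}.$$

The first bound has the classical Grashof-number order of the planar Navier–Stokes equations [22]. Bound (15) counts cells of the Kolmogorov length $(\nu/\gamma)^{1/2}$, like the conditional three-dimensional estimate of [9]. What is new here is the bound, not finiteness as such. The range $12/5<r<5/2$ treated in [18] is not covered.

*Proof.* Constants $C$ are uniform over $\mathcal K$.

*Step 1: energy bounds.* Put $\Phi(v)=\frac\nu2\|\nabla v\|^2+\int\Psi(\mathsf Ev)$. Testing with $u$ and using $\Sigma:\mathsf Eu\ge\Psi(\mathsf Eu)$ gives
$$\tfrac12\tfrac d{dt}\|u\|^2+\nu\|\nabla u\|^2+\int_\Omega\Psi(\mathsf Eu)\le(f,u). \tag{16}$$
Since $u$ is bounded on $\mathbb R$, it follows that $\|u(t)\|\le\|f\|/(\nu\lambda_1)$, where $\lambda_1$ is the first Dirichlet eigenvalue. We now use Korn's inequality and the embedding $L^\infty L^2\cap L^qW_0^{1,q}\subset L^{q(d+2)/d}$, noting that $q(d+2)/d\ge4$. They give
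$$\int_t^{t+1}\big(\Phi(u)+\|\nabla u\|_q^q+\|u\|_4^4\big)\le C. \tag{17}$$
In particular $\gamma<\infty$.

*Step 2: differences.* For $w=u_1-u_2$, monotonicity of $\partial\Psi$ gives
$$\tfrac12\tfrac d{dt}\|w\|^2+\nu\|\nabla w\|^2\le-\int_\Omega w\cdot(\mathsf Eu_1)w. \tag{18}$$
By the Hölder and Gagliardo–Nirenberg inequalities, the right side is at most
$$C\|\mathsf Eu_1\|_q\|\nabla w\|^{2/q'}\|w\|^{2/q}\le\tfrac\nu2\|\nabla w\|^2+C\|\mathsf Eu_1\|_q^q\|w\|^2.$$
By (17) and Gronwall's lemma,
$$\|w(t)\|^2+\int_s^t\|\nabla w\|^2\le C_T\|w(s)\|^2\qquad(0\le t-s\le T). \tag{19}$$

*Step 3: $\mathcal A$ is bounded in $H_0^1$.* Fix $u\in\mathcal K$. For $0<h\le1$ put
$$w_\tau(t)=u(t+\tau)-u(t),\qquad M(h)=\sup_{t\in\mathbb R,\ 0\le\tau\le h}\|w_\tau(t)\|<\infty.$$
Test the equation at time $t+\tau$ with $w_\tau(t)$, use convexity of $\Phi$, and integrate in $\tau$. For a.e. $t$,
$$\tfrac12\|w_h(t)\|^2\le\int_0^h\Big[\Phi(u(t))-\Phi(u(t+\tau))+\big(C+\|u(t+\tau)\|_4^2\big)\|\nabla w_\tau(t)\|\Big]d\tau.$$
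Multiply by $\chi(t)=(1-|t-t_0+1|)_+$ and integrate in $t$. Time translates of $u$ lie in $\mathcal K$, so (19) applies to $w_\tau$. We estimate the three parts separately.

* By (19), the left side is at least $c\|w_h(t_0)\|^2$.
* The two $\Phi$ terms give $\int_0^h\!\int\Phi(u(t))\,(\chi(t)-\chi(t-\tau))\,dt\,d\tau\le Ch^2$.
* The last term is at most $ChM(h)$, by the Cauchy–Schwarz inequality, (17) and (19).

These bounds increase with $h$, and $t_0$ is arbitrary. Hence $M(h)^2\le Ch^2+ChM(h)$, and so $M(h)\le Ch$. Thus $u$ is uniformly Lipschitz in $H$. Now (16) gives $\|\nabla u(t)\|\le C$ for a.e. $t$, and for all $t$ by weak lower semicontinuity. In particular $\mathcal A$ is precompact in $H$.

*Step 4: localization.* Fix $\kappa,T>0$ and $0<\nu'<\nu$. Let $W\subset\mathcal A$ be nonempty with diameter at most $\delta$. Put $\mathcal U=\{u\in\mathcal K:u(0)\in W\}$ and pick $u_*\in\mathcal U$. By (19), Step 3 and interpolation,
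$$\|u(t)-u_*(t)\|_4\le C_T\delta^{1-d/4}\qquad(u\in\mathcal U,\ 0\le t\le T).$$
For $u_1,u_2\in\mathcal U$ and $w=u_1-u_2$, integration by parts gives
$$\Big|\int_\Omega w\cdot\mathsf E(u_1-u_*)\,w\Big|\le\|w\|_4\|\nabla w\|\,\|u_1-u_*\|_4\le(\nu-\nu')\|\nabla w\|^2,$$
provided $\delta\le\delta_0(T,\nu')$. By (18), the family $\mathcal U$ then satisfies (1) with
$$a_t(w)=\nu'\|\nabla w\|^2-\int_\Omega|\mathsf Eu_*(t)|\,|w|^2,\qquad V=H\cap H_0^1(\Omega)^d.$$

The Lieb–Thirring inequality [16] states that, for $U\ge0$, the moduli of the negative eigenvalues of $-\nu'\Delta-U$ on $L^2(\mathbb R^d)$ sum to at most $L_d(\nu')^{-d/2}\int U^q$. Apply it to each of the $d$ components, with $U=(\kappa+|\mathsf Eu_*|)1_\Omega$. This gives (2) with $b=dL_d(\nu')^{-d/2}\int U^q$. By Minkowski's inequality,
$$\int_0^Tb\le B:=dL_d(\nu')^{-d/2}|\Omega|\,T(\kappa+\gamma_T)^q.$$

*Step 5: iteration.* Let $n(\delta)<\infty$ be the least number of subsets of diameter at most $\delta$ that cover $\mathcal A$. Since $\mathcal A=\{u(T):u\in\mathcal K\}$, Theorem 1 gives
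$$n(\vartheta\delta)\le7e^Bn(\delta)\quad(\delta\le\delta_0),\qquad\vartheta=2e^{-\kappa T}\sqrt{8(B+3)}.$$
For large $T$ we have $\vartheta<1$, and iteration yields
$$\dim\mathcal A\le\frac{B+\log7}{\log(1/\vartheta)}.$$
Let $T\to\infty$, then $\nu'\uparrow\nu$, then $\kappa\downarrow\gamma$. This proves (15) with $c_d=2^qdL_d$.

*Step 6: explicit bounds.* Average (16) over $(0,T)$ and use the Faber–Krahn bound $\lambda_1\ge c|\Omega|^{-2/d}$. For $d=2$ this gives
$$\gamma^2\le\frac{\|f\|^2}{\nu^2\lambda_1|\Omega|}\le\frac{c\|f\|^2}{\nu^2}.$$
For $d=3$, let $y^r$ be the space-time average of $|\mathsf Eu|^r$. Since $\|u\|\le c|\Omega|^{1/3}\|\mathsf Eu\|$,
$$\nu_1|\Omega|\,y^r\le c\|f\|\,|\Omega|^{5/6}y+C/T.$$
As $q\le r$, we get $\gamma^{r-1}\le c\|f\|/(\nu_1|\Omega|^{1/6})$. Inserting these estimates in (15) completes the proof. ∎
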